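\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{{\bm\rho}}
\newcommand{\rmd}{\,\mathrm{d}}
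\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Junctions of multiphase quadrature domains]{Junctions of multiphase quadrature domains\\ (at most five phases meet, in any dimension)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no more than five phases of a multiphase quadrature domain can meet at a point, in any dimension and for any number of phases. In $\R^n$, the set where $k$ phases meet has Hausdorff dimension at most $n+1-k$, and it is finite when $k=n+1$. Examples with point masses attain these dimensions for $k=3$ and $k=4$. The largest number of phases at a point, recently shown to be three in the plane, is therefore four in $\R^3$.

The bounds come from an exact criterion for the multiphase obstacle problem. Namely, $k$ phases can meet in $\R^n$ if and only if the unit sphere contains $k$ disjoint open sets with first Dirichlet eigenvalues below $2n$, and this condition is the same for all $n\ge k-1$. For $n\ge4$ the largest number of phases is thus four or five, independently of $n$. We reduce the choice between the two to one inequality on the three-sphere, which we leave open.
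\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\mu$ be a positive measure with compact support in a bounded open set $Q\subset\R^n$. One calls $Q$ a quadrature domain for subharmonic functions if $\int s\rmd\mu\le\int_Q s\rmd x$ for every integrable subharmonic function $s$ on $Q$. Equivalently, there is a potential $u\ge0$ that vanishes outside $Q$ and solves $\Delta u=\chi_Q-\mu$. A version with two competing phases was developed in \cite{EPS11,GS12}, and Arakelyan and Shahgholian \cite{AS16} introduced the problem with any number of phases. We use the definition of Kow, Shahgholian and Sj\"odin \cite[Definition~1.1]{KSS26}, who proved uniqueness in general and existence for, among others, finite sums of point masses. For a vector $\bu=(u_1,\dots,u_m)$ we write
\[
\hat u_j=u_j-\sum_{\ell\ne j}u_\ell .
\]

\begin{definition}\label{def:QD}
Let $Q_1,\dots,Q_m\subset\R^n$ be disjoint bounded open sets, and let $\mu_i$ be a positive measure with compact support in $Q_i$. The sets form a \emph{strong $m$-phase quadrature domain} if there are lower semicontinuous, locally integrable functions $u_i\ge0$ with $Q_i=\{u_i>0\}$ such that, for every $j$,
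\begin{equation}\label{eq:QD}
\Delta\hat u_j\le(\chi_{Q_j}-\mu_j)-\sum_{\ell\ne j}(\chi_{Q_\ell}-\mu_\ell)\quad\text{in }\R^n .
\end{equation}
For $k\ge2$, the \emph{$k$-fold junction set} $\Sigma_k$ consists of the points that belong to $\overline{Q_i}$ for at least $k$ indices $i$.
\end{definition}

Near a free boundary point outside $\Sigma_3$, the inequalities \eqref{eq:QD} reduce to the one-phase or two-phase obstacle problem, whose theory is presented in \cite{PSU12}. What is specific to the multiphase problem therefore happens on $\Sigma_3$. Two questions arise at once: how many phases can meet at a point, and how large can the junction sets be?

Junctions were already discussed in \cite{AS16}. In \cite{KSS26} it is pointed out that three disjoint open sets can share their entire boundary, and that \eqref{eq:QD} agrees in essence with the pairwise conditions of \cite{AS16} only if triple points are rare. That paper also studies equal point masses at the vertices of a regular polygon, and finds that three phases can reach the center while four cannot. De~Silva, Savin and Shahgholian \cite{DSS26a} then settled the planar case: at most three phases meet at any point, and they do so along three $C^{1,\alpha}$ arcs. In higher dimensions they studied points at which some blow-up is a cylinder over a planar triple junction. For the related problem of harmonic maps into trees, triple and tetrahedral junctions are analyzed in \cite{OV24,DSS26b}. These higher-dimensional results assume the form of a blow-up. We know of no earlier bound for the number of phases at an arbitrary point when $n\ge3$.

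Our main result gives such a bound, and the bound does not grow with the dimension.

\begin{theorem}\label{thm:main}
Let $(Q_1,\dots,Q_m)$ be a strong $m$-phase quadrature domain in $\R^n$.
\begin{enumerate}
\item No point lies on the boundaries of more than $\min\{n+1,5\}$ phases.
\item If $3\le k\le n+1$, then $\Sigma_k$ has Hausdorff dimension at most $n+1-k$. The set $\Sigma_{n+1}$ is finite.
\end{enumerate}
\end{theorem}

In particular, triple points are always rare. Outside a compact set of dimension at most $n-2$, the free boundary is locally that of a one-phase or two-phase problem.

Part (a) has no analogue in the nearest related problems. For harmonic maps into trees, any number of phases can meet, already in the plane. For soap films, the cone that divides $\R^n$ into $n+1$ congruent simplicial chambers is minimizing in every dimension \cite{LM94}. For quadrature domains, six phases never have a common boundary point, however large the masses are.

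The estimates for three and four phases are optimal.

\begin{theorem}\label{thm:sharp}
Let $k\in\{3,4\}$ and $n\ge k-1$. Place a point mass of size $C$ at each of the $k$ vertices of a regular simplex inscribed in the unit sphere of $\R^{k-1}\subset\R^n$. If $C$ is large, then the junction set $\Sigma_k$ of the resulting quadrature domain contains the closed unit ball of the $(n+1-k)$-dimensional subspace $(\R^{k-1})^\perp$.
\end{theorem}

Theorem~\ref{thm:main} is local, and it holds for arbitrary positive densities $\br=(\rho_1,\dots,\rho_m)$. Away from the supports of the measures, $\bu$ is a local minimizer of
\begin{equation}\label{eq:J}
\cJ_\br(\bu;B)=\int_B\bigl(|\nabla\bu|^2+2\,\br\cdot\bu\bigr)\rmd x
\end{equation}
among non-negative functions with disjoint positivity sets, with $\br=\one=(1,\dots,1)$. We call local minimizers of \eqref{eq:J} \emph{$\br$-minimizers}. For them we can characterize the possible numbers of phases. Let $\lambda_1(\omega)$ be the first Dirichlet eigenvalue of an open set $\omega$ on the sphere. As in \cite{HHT10}, put
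\[
\fL_k(\Sp^{n-1})=\inf\Bigl\{\max_i\lambda_1(\omega_i):\ \omega_1,\dots,\omega_k\subset\Sp^{n-1}\text{ non-empty, open, disjoint}\Bigr\}.
\]

\begin{theorem}\label{thm:criterion}
Let $3\le k\le m$ and $\br\in(0,\infty)^m$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item Some $\br$-minimizer in a ball of $\R^n$ has a point at which at least $k$ phases meet.
\item $\fL_k(\Sp^{n-1})<2n$.
\item $n\ge k-1$ and $\fL_k(\Sp^{k-2})<2(k-1)$.
\end{enumerate}
The inequality $\fL_k(\Sp^{k-2})<2(k-1)$ is true for $k=3,4$ and false for every $k\ge6$.
\end{theorem}

One case remains undecided. Five phases can meet in some $\R^n$ if and only if they can meet in $\R^4$, and this happens if and only if $\fL_5(\Sp^3)<8$. We expect that they cannot, but we do not prove it; see Remark~\ref{rem:five}.

The proofs have three main steps. First we show that a phase which reaches a point carries a fixed fraction of the solution at every scale, so that no phase is lost in a blow-up. This yields (i)$\Rightarrow$(ii). It plays the role of the clean-up lemmas for harmonic maps into trees \cite{Sun03,CL08}. Second, we create junctions by varying the amplitudes of the boundary data and applying the Knaster--Kuratowski--Mazurkiewicz lemma. This yields (ii)$\Rightarrow$(i). Third, we apply the same construction to translates of a $k$-phase cone of least degree, and find that such a cone is a cylinder when $n\ge k$. The idea that translations destabilize a partition which uses too many variables comes from the work of Milman and Neeman \cite{MN22} on Gaussian clusters; see also \cite{HT21}. Six phases are thereby confined to $\R^5$, where the Faber--Krahn inequality excludes them.

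\section{A minimization problem}\label{sec:min}

From now on $m\ge2$. A \emph{segregated state} in an open set $D$ is a vector $\bu\in H^1_{\rm loc}(D)^m$ with $u_i\ge0$ and $u_iu_j=0$ a.e.\ for $i\ne j$. Then $|\bu|=\sum_iu_i$ and $u_j=(\hat u_j)^+$. The distance between two states is
\[
d(\bu,\bv)=\sum_i|u_i-v_i| .
\]
The density vector $\br$ is always constant. Either all its entries are positive, which we write $\br>0$, or $\br=0$. A segregated state is a \emph{$\br$-minimizer} in $D$ if, on every ball $B\Subset D$, it minimizes $\cJ_\br(\,\cdot\,;B)$ among segregated states with the same trace. We let $\Sigma_k(\bu)$ be the set of points of $D$ that lie in $\supp u_i$ for at least $k$ indices $i$.

We use the following known facts. Parts (a)--(d) are contained in \cite[Lemma~2.1, Theorem~2.2, Proposition~2.4 and Lemmas~2.5, 2.7, 2.10]{DSS26a}. For (e) see \cite{CL08,TT12}.

\begin{proposition}\label{prop:known}
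Let $\bu$ be a $\br$-minimizer in a ball $B$.
\begin{enumerate}
\item Each $u_j$ is locally Lipschitz and subharmonic, and in the sense of distributions
\begin{equation}\label{eq:EL}
\Delta\hat u_j\le\rho_j\chi_{\{\hat u_j\ge0\}}-\sum_{\ell\ne j}\rho_\ell\chi_{\{u_\ell>0\}} .
\end{equation}
\item Suppose that $\bu^\ell$ are $\br^\ell$-minimizers, bounded in $L^2(B)$, and that $\br^\ell\to\br$. Then a subsequence converges locally uniformly and in $H^1_{\rm loc}(B)$ to a $\br$-minimizer.
\item If $\bv$ is another $\br$-minimizer, then $d(\bu,\bv)$ is subharmonic.
\item If $y\in\supp u_i$ and $B_r(y)\subset B$, then $\sup_{B_r(y)}u_i\ge\rho_ir^2/(2n)$.
\item If $\br=0$ and $\bu\not\equiv0$, then $\{\bu=0\}$ has Lebesgue measure zero.
\end{enumerate}
\end{proposition}

We record a consequence of (e). Suppose that continuous segregated states $\bv^\ell$ converge locally uniformly in $B$ to a $0$-minimizer $\bv\not\equiv0$ with $v_i\equiv0$. At almost every point some other component of $\bv$ is positive, and at such a point $v_i^\ell=0$ for large $\ell$. By dominated convergence,
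\begin{equation}\label{eq:thin}
|\{v_i^\ell>0\}\cap B|\to0 .
\end{equation}

The inequalities \eqref{eq:EL} characterize minimizers. The computation below is a local form of the one in \cite[Proposition~3.7]{KSS26}.

\begin{lemma}\label{lem:calibration}
Let $\bu,\bv\in H^1(B)^m$ be segregated states with the same trace, and suppose that $\bu$ satisfies \eqref{eq:EL} in $B$. Then
\[
\cJ_\br(\bv;B)\ge\cJ_\br(\bu;B)+\int_B|\nabla d(\bu,\bv)|^2 .
\]
\end{lemma}

\begin{proof}
The functions $\psi_j=(v_j-u_j)^+$ and $\zeta_j=(u_j-v_j)^+$ belong to $H^1_0(B)$. Test \eqref{eq:EL} with $\psi_j$. Since $\psi_j=v_j$ on $\{u_\ell>0\}$ for $\ell\ne j$, we get
\[
\int(\nabla u_j\cdot\nabla\psi_j+\rho_j\psi_j)\ge\sum_{\ell\ne j}\int\nabla u_\ell\cdot\nabla v_j .
\]
Next test \eqref{eq:EL}, for some index $\ell\ne j$, with $\zeta_j$. This function vanishes outside $\{u_j>0\}$, and on that set $\hat u_\ell=-u_j$. Hence
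\[
\int(\nabla u_j\cdot\nabla\zeta_j+\rho_j\zeta_j)\le0 .
\]
We subtract, use $\psi_j-\zeta_j=v_j-u_j$, and sum over $j$. This gives
\[
\cJ_\br(\bv;B)-\cJ_\br(\bu;B)\ge\int\sum_j\Bigl(|\nabla(v_j-u_j)|^2+2\sum_{\ell\ne j}\nabla u_\ell\cdot\nabla v_j\Bigr).
\]
Where $u_\ell>0$ and $v_j>0$ with $\ell\ne j$, the integrand is a.e.\ equal to $|\nabla(u_\ell+v_j)|^2$. At the remaining points at most one index $j$ is active, and the integrand is $|\nabla(v_j-u_j)|^2$. In both cases it equals $|\nabla d(\bu,\bv)|^2$.
\end{proof}

The direct method gives a minimizer in a ball for the trace of any segregated $H^1$ state, and Lemma~\ref{lem:calibration} shows that it is unique. The lemma also shows that a state independent of $x_n$ is a minimizer in $\R^n$ exactly when its restriction is a minimizer in $\R^{n-1}$, since the same is true of \eqref{eq:EL}.

\begin{corollary}\label{cor:QD}
The potential $\bu$ in Definition~\ref{def:QD} agrees a.e.\ with a $\one$-minimizer in $D=\R^n\setminus\bigcup_i\supp\mu_i$. For $k\ge2$, the set $\Sigma_k$ is a compact subset of $D$ and equals $\Sigma_k(\bu)$.
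\end{corollary}

\begin{proof}
In $D$, \eqref{eq:QD} implies \eqref{eq:EL} with $\br=\one$. In particular $\hat u_j-|x|^2/(2n)$ is superharmonic as a distribution, so $\hat u_j$ is locally essentially bounded below. This bounds $u_\ell$ for each $\ell\ne j$, and so $\bu$ is locally bounded. Locally bounded superharmonic functions lie in $H^1_{\rm loc}$. Hence $u_j=(\hat u_j)^+\in H^1_{\rm loc}(D)$, and Lemma~\ref{lem:calibration} applies.

Since $Q_i$ is open, the essential support of $u_i$ is $\overline{Q_i}$. Finally, the open set $Q_i\supset\supp\mu_i$ does not meet $\overline{Q_j}$ for $j\ne i$.
\end{proof}

We close this section with the monotonicity formula of Weiss \cite{Wei99}. Segregation is preserved when $u_i$ is multiplied by $1+t\varphi$, and when $\bu$ is composed with a diffeomorphism. For a $\br$-minimizer these two variations give, for each center $y$, almost every $r$, and $B=B_r(y)$,
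\begin{align}
\int_B(|\nabla u_i|^2+\rho_iu_i)&=\int_{\partial B}u_i\,\partial_ru_i\qquad(1\le i\le m),\label{eq:outer}\\
\int_B\bigl((n-2)|\nabla\bu|^2+2n\,\br\cdot\bu\bigr)&=r\int_{\partial B}\bigl(|\nabla\bu|^2-2|\partial_r\bu|^2+2\,\br\cdot\bu\bigr).\label{eq:inner}
\end{align}
Let $\gamma>0$, and assume that $\gamma=2$ or $\br=0$. With $\bu_r(x)=r^{-\gamma}\bu(y+rx)$, define
\begin{gather*}
H_\gamma(y,r)=\int_{\partial B_1}|\bu_r|^2,\qquad A(y,r)=\int_{B_1}\br\cdot\bu_r,\\
W_\gamma(y,r)=\cJ_\br(\bu_r;B_1)-\gamma H_\gamma(y,r).
\end{gather*}
Put $\dot\bu_r=x\cdot\nabla\bu_r-\gamma\bu_r$. Differentiating in $r$, and using only \eqref{eq:outer} and \eqref{eq:inner}, we obtain
\begin{equation}\label{eq:Weiss}
rH_\gamma'=2\int_{\partial B_1}\bu_r\cdot\dot\bu_r=2(W_\gamma-A),\qquad rW_\gamma'=2\int_{\partial B_1}|\dot\bu_r|^2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
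2(W_\gamma-A)^2\le H_\gamma\cdot rW_\gamma' .
\end{equation}
We omit the subscript when $\gamma=2$.

\section{Blow-ups at a junction point}\label{sec:blowup}

We adopt the two types of cones from \cite{DSS26a}, but include a bound on the degree in the definition.

\begin{definition}
A \emph{cone of type I} is a non-zero $0$-minimizer in $\R^n$ that is homogeneous of some degree $\gamma\in(0,2)$. A \emph{cone of type II} is a non-zero $\br$-minimizer in $\R^n$, with $\br>0$, that is homogeneous of degree $\gamma=2$. The \emph{phases} of a cone are its non-zero components.
\end{definition}

\begin{lemma}\label{lem:eigen}
If $U_i$ is a phase of a cone $\bU$, then $\lambda_1(\{U_i>0\}\cap\Sp^{n-1})<2n$. Moreover, $\fL_k(\Sp^{n-1})<2n$ implies $k\le n+1$. Consequently, a cone that is invariant under translation along a subspace of dimension $q$ has at most $n+1-q$ phases.
\end{lemma}

\begin{proof}
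Let $g$ be the restriction of $U_i$ to the sphere. In polar coordinates, \eqref{eq:outer} becomes
\[
\int_{\Sp^{n-1}}|\nabla_{\Sp}g|^2=\gamma(\gamma+n-2)\int_{\Sp^{n-1}}g^2-\rho_i\int_{\Sp^{n-1}}g .
\]
For either type of cone the right-hand side is less than $2n\int g^2$.

If $\fL_k(\Sp^{n-1})<2n$, then the form $\int(|\nabla_{\Sp}g|^2-2ng^2)$ is negative definite on a space of dimension $k$. Only the spherical harmonics of degrees $0$ and $1$ have eigenvalue below $2n$, so $k\le n+1$.

For the last claim, restrict the cone to the orthogonal complement of the subspace. This complement is non-trivial. If it is a line, then there are at most two phases. Otherwise the first two claims apply.
\end{proof}

We shall also use the Faber--Krahn inequality on the sphere \cite{Spe73,FH76}: among open sets of a given measure, caps minimize $\lambda_1$. The function $n\xi_1^2-1$ shows that the cap
\[
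K_n=\{\xi\in\Sp^{n-1}:\xi_1>n^{-1/2}\}
\]
has first eigenvalue $2n$. Hence
\begin{equation}\label{eq:FK}
\lambda_1(\omega)<2n\quad\Longrightarrow\quad\cH^{n-1}(\omega)\ge\cH^{n-1}(K_n).
\end{equation}

\begin{lemma}\label{lem:translate}
Let $\bV$ be a locally Lipschitz segregated state in $\R^n$ that is homogeneous of degree $\gamma>0$ and satisfies \eqref{eq:outer} and \eqref{eq:inner} with $\br=0$. Then, for all $y\in\R^n$ and $r>0$,
\begin{gather}
W_\gamma(y,r)=-2\int_{|x|>r}|x|^{-n-2\gamma}\,|y\cdot\nabla\bV(y+x)|^2\rmd x,\label{eq:translate}\\
H_\gamma(y,r)\ge H_\gamma(0,1).\label{eq:UC}
\end{gather}
In particular, a cone of type I satisfies $W(y,r)<0$ for all $y$ and $r$.
\end{lemma}

\begin{proof}
By homogeneity, as $R\to\infty$,
\[
W_\gamma(y,R)=W_\gamma(y/R,1)\to W_\gamma(0,1)=0,\qquad H_\gamma(y,R)\to H_\gamma(0,1).
\]
Euler's identity gives $x\cdot\nabla\bV(y+x)-\gamma\bV(y+x)=-y\cdot\nabla\bV(y+x)$. Integrating the second formula of \eqref{eq:Weiss} from $r$ to $\infty$ proves \eqref{eq:translate}. The first formula then shows that $H_\gamma(y,\cdot)$ is non-increasing, which proves \eqref{eq:UC}. Finally, $W=r^{2\gamma-4}\bigl(W_\gamma-(2-\gamma)H_\gamma\bigr)$.
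\end{proof}

We call $\bu$ \emph{admissible} if it is either a $\br$-minimizer with $\br>0$ or a cone of type I. Every cone is admissible. Blow-ups of the two types are discussed in \cite{DSS26a}. We include a proof because we need the strict inequality $\gamma<2$ for the first type, together with the bound of $\gamma$ by a monotone quantity.

\begin{proposition}\label{prop:blowup}
Let $\bu$ be admissible, let $y\in\supp|\bu|$ satisfy $\bu(y)=0$, and put $\bu_r(x)=r^{-2}\bu(y+rx)$. Let $r_\ell\to0$.
\begin{enumerate}
\item Suppose that $W(y,r_0)<0$ for some $r_0$. Then
\[
N(r)=\cJ_\br(\bu_r;B_1)/H(y,r)
\]
is non-decreasing on $(0,r_0]$. A subsequence of $\bu_{r_\ell}/H(y,r_\ell)^{1/2}$ converges locally uniformly to a cone of type I of degree $N(0+)$.
\item Otherwise, a subsequence of $\bu_{r_\ell}$ converges locally uniformly to a cone of type II.
\end{enumerate}
\end{proposition}

\begin{proof}
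We suppress the center $y$.

(a) On $(0,r_0]$ we have $W<0$, and hence $H>0$. Since $N=2+W/H$, \eqref{eq:Weiss} and \eqref{eq:CS} give
\[
rN'=\frac{H\cdot rW'-2W(W-A)}{H^2}\ge\frac{2A(A-W)}{H^2}\ge0 .
\]
Thus $\gamma=N(0+)$ exists and $0\le\gamma<2$. Also $rH'/H\le2(N(r_0)-2)<0$, so $H$ is decreasing in $r$ and $H(r)\to\infty$ as $r\to0$.

The states $\bu_r/H(r)^{1/2}$ are minimizers for the densities $\br/H(r)^{1/2}$, which tend to $0$. They are bounded on each ball $B_R$, because $H(2Rr)\le H(r)$ for $R\ge1$ and $|\bu|$ is subharmonic. By Proposition~\ref{prop:known}(b), a subsequence converges to a $0$-minimizer $\bU$ with $\bU(0)=0$ and $\int_{\partial B_1}|\bU|^2=1$. Since $N(Rr_\ell)\to\gamma$, we have
\[
R\int_{B_R}|\nabla\bU|^2=\gamma\int_{\partial B_R}|\bU|^2\qquad(R>0).
\]
As $\bU$ is not constant, $\gamma>0$. The last identity says that $W_\gamma(0,\cdot)$ vanishes identically for $\bU$. By \eqref{eq:Weiss}, $\bU$ is homogeneous of degree $\gamma$.

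(b) Here $\br>0$, by Lemma~\ref{lem:translate}. Fix $r_0$. On $(0,r_0]$ we have $0\le W\le W_0:=W(r_0)$. We claim that $H$ is bounded on this interval. The trace inequality and interpolation give
\[
H\le\frac14\int_{B_1}|\nabla\bu_r|^2+C\Bigl(\int_{B_1}|\bu_r|\Bigr)^2\le\frac{W_0}4+\frac H2+C'A^2 .
\]
So there are $c,H_0>0$ such that $A-W\ge c\sqrt H$ whenever $H\ge H_0$. Suppose that $H(r_1)\ge H_0$ for some $r_1\le r_0$. By \eqref{eq:Weiss}, $H'<0$ wherever $H\ge H_0$, and so $H\ge H_0$ on all of $(0,r_1]$. Then \eqref{eq:CS} gives $rW'\ge2c^2$ on that interval. This forces $W(0+)=-\infty$, a contradiction.

The states $\bu_r$ are therefore locally bounded, and a subsequence converges to a $\br$-minimizer $\bU$. It is non-zero by Proposition~\ref{prop:known}(d). Its Weiss energy about the origin is constantly equal to $W(0+)$, so it is homogeneous of degree two.
\end{proof}

We refer to the limits in Proposition~\ref{prop:blowup} as \emph{blow-ups}. In case (a), the normalization destroys the quadratic lower bound of Proposition~\ref{prop:known}(d), so a phase might conceivably vanish in the limit. The next lemma prevents this.

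\begin{lemma}\label{lem:visible}
Let $\bu$ be admissible in $D$, and let $K\subset D$ be compact. There are $\varepsilon,r_0>0$ such that
\begin{equation}\label{eq:visible}
\sup_{B_r(y)}u_i\ge\varepsilon\Bigl(|\br|\,r^2+\sup_{B_r(y)}|\bu|\Bigr)
\end{equation}
whenever $y\in K$, $u_i(y)>0$ and $0<r\le r_0$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that $B_{5r_0}(y)\subset D$ for $y\in K$. Fix $i$, and set
\[
s(y,r)=r^{-2}\sup_{B_r(y)}u_i,\qquad S(y,r)=|\br|+r^{-2}\sup_{B_r(y)}|\bu| .
\]
There is a constant $C$, depending on $\bu$ and $K$, such that $W(y,r)\le C|\br|^2$ for $y\in K$ and $r\le4r_0$. For $\br>0$ this follows from the monotonicity of $W$, and for $\br=0$ from Lemma~\ref{lem:translate}. Hence \eqref{eq:Weiss} gives $H(y,4r)\le H(y,r)+C'|\br|^2$. Since $|\bu|$ is subharmonic, there is $C_0\ge1$ with
\begin{equation}\label{eq:doubling}
S(y,2r)\le C_0S(y,r)\qquad(y\in K,\ r\le r_0).
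\end{equation}

We claim that there is $\varepsilon>0$ such that, for $y\in K$ with $u_i(y)>0$ and for $r\le r_0$,
\begin{equation}\label{eq:decay}
s(y,r)\le\varepsilon S(y,r)\quad\Longrightarrow\quad s(y,r/2)\le\frac{s(y,r)}{2C_0}.
\end{equation}
Suppose not, and take counterexamples $(y_\ell,r_\ell)$ with $s(y_\ell,r_\ell)/S_\ell\to0$, where $S_\ell=S(y_\ell,r_\ell)$. By Proposition~\ref{prop:known}(d), $|\br|/S_\ell\to0$. The states
\[
\bv^\ell(x)=\frac{\bu(y_\ell+r_\ell x)}{r_\ell^2S_\ell}
\]
are $(\br/S_\ell)$-minimizers, and they are bounded in $B_2$ by \eqref{eq:doubling}. A subsequence converges uniformly on $\overline{B_1}$ to a $0$-minimizer $\bv$ with $\sup_{B_1}|\bv|=1$ and $v_i\equiv0$ in $B_1$. By the mean value inequality and \eqref{eq:thin},
\[
\frac{s(y_\ell,r_\ell/2)}{s(y_\ell,r_\ell)}=\frac{4\sup_{B_{1/2}}v_i^\ell}{\sup_{B_1}v_i^\ell}\le\frac{4\,|\{v_i^\ell>0\}\cap B_1|}{|B_{1/2}|}\to0 .
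\]
This contradiction proves the claim.

Now suppose that $s(y,r)\le\varepsilon S(y,r)$ for some such $y$ and $r$. By \eqref{eq:decay} and \eqref{eq:doubling}, the same inequality holds at radius $r/2$. We may therefore iterate \eqref{eq:decay}, and we find that $s(y,2^{-j}r)\to0$. This is impossible, since $u_i(y)>0$.
\end{proof}

\begin{corollary}\label{cor:persist}
Let $\bU$ be a blow-up of an admissible state at $y$, taken along radii $r_\ell$. If $y+r_\ell x_\ell\in\supp u_i$ and $x_\ell\to x$, then $x\in\supp U_i$. In particular, a blow-up at a point of $\Sigma_k(\bu)$ has at least $k$ phases.
\end{corollary}

\begin{proof}
After moving $x_\ell$ slightly we may assume that $u_i(y+r_\ell x_\ell)>0$. Rescale \eqref{eq:visible} and pass to the limit. For every $r>0$ this gives
\[
\sup_{B_r(x)}U_i\ge\varepsilon\Bigl(\kappa r^2+\sup_{B_r(x)}|\bU|\Bigr),
\]
where $\kappa=|\br|>0$ if $\bU$ has type II and $\kappa=0$ if it has type I. In the latter case the supremum on the right is positive by \eqref{eq:UC}. So the left-hand side is always positive.
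\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Let $T=\{c\in[0,1]^k:\sum_ic_i=1\}$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM29} concerns closed sets $F_1,\dots,F_k\subset T$ such that every $c\in T$ belongs to some $F_i$ with $c_i>0$. It asserts that such sets have a common point. We use it to place a junction at a prescribed point. For a state $\bg$ we write $c\bg=(c_1g_1,\dots,c_kg_k,0,\dots,0)$.

\begin{proposition}\label{prop:KKM}
Let $\br>0$ and $2\le k\le m$. Let $\bg\in H^1(B_1)^m$ be a segregated state, and let $a,b>0$ satisfy
\[
\int_{B_1}|\nabla g_i|^2\le2\int_{\partial B_1}g_i^2-a,\qquad\int_{B_1}\rho_ig_i\le b\qquad(1\le i\le k).
\]
For every $M>2kb/a$ there is $c\in T$ with the following property. The minimizer $\bu$ of $\cJ_\br(\,\cdot\,;B_1)$ with the trace of $Mc\bg$ satisfies $W(0,1)<0$ and $0\in\supp u_i$ for $1\le i\le k$.
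\end{proposition}

\begin{proof}
For $c\in T$, let $\bu^c$ be the minimizer with the trace of $Mc\bg$. Put
\[
F_i=\{c\in T:0\in\supp u_i^c\}.
\]
By Proposition~\ref{prop:known}(c) and the maximum principle, $c\mapsto\bu^c$ is continuous for locally uniform convergence in $B_1$. The lower bound in Proposition~\ref{prop:known}(d) passes to such limits, so each $F_i$ is closed.

Comparing $\bu^c$ with $Mc\bg$ and using $\sum_ic_i^2\ge1/k$, we find that its Weiss energy satisfies
\[
W(0,1)\le-aM^2/k+2bM<0 .
\]
Thus $W(0,r)<0$ for all $r\le1$, and $\bu^c$ does not vanish identically near the origin. So $0\in\supp u_i^c$ for some $i$. This component is subharmonic and not identically zero, so its trace is not zero. Hence $i\le k$ and $c_i>0$. The lemma of Knaster, Kuratowski and Mazurkiewicz now gives a point of $F_1\cap\dots\cap F_k$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:criterion} are equivalent. They hold if and only if there is a cone of type I in $\R^n$ with exactly $k$ components, all of them non-zero.
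\end{corollary}

\begin{proof}
If (i) holds, then Corollary~\ref{cor:persist} gives a cone with at least $k$ phases. By Lemma~\ref{lem:eigen}, any such cone gives (ii).

If (ii) holds, choose non-negative functions $\varphi_1,\dots,\varphi_k\in H^1(\Sp^{n-1})$ with disjoint positivity sets and with $\int|\nabla_{\Sp}\varphi_i|^2<2n\int\varphi_i^2$. For $g_i(x)=|x|^2\varphi_i(x/|x|)$ we have
\[
\int_{B_1}|\nabla g_i|^2=\frac1{n+2}\int_{\Sp^{n-1}}\bigl(|\nabla_{\Sp}\varphi_i|^2+4\varphi_i^2\bigr)<2\int_{\partial B_1}g_i^2 .
\]
Proposition~\ref{prop:KKM} gives (i). If we apply it with $m=k$ and blow up at the origin, then Proposition~\ref{prop:blowup}(a) and Corollary~\ref{cor:persist} give the required cone.
\end{proof}

We next show that the dimension can be lowered.

\begin{proposition}\label{prop:reduction}
If $3\le k\le n$ and $\fL_k(\Sp^{n-1})<2n$, then $\fL_k(\Sp^{n-2})<2(n-1)$.
\end{proposition}

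\begin{proof}
Take $m=k$, and let $\mathcal C$ be the class of cones of type I in $\R^n$ whose $k$ components are all non-zero. This class is non-empty by Corollary~\ref{cor:equiv}. Let $\gamma<2$ be the infimum of the degrees of its members.

\emph{Step 1: the infimum is attained.} Take $\bU^\ell\in\mathcal C$ with degrees tending to $\gamma$ and with $\int_{\partial B_1}|\bU^\ell|^2=1$. A subsequence converges locally uniformly to a non-zero $0$-minimizer $\bU$ that is homogeneous of degree $\gamma$. Since $\bU(0)=0$, we have $\gamma>0$. By Lemma~\ref{lem:eigen} and \eqref{eq:FK}, the measures $|\{U_i^\ell>0\}\cap B_1|$ are bounded below. So \eqref{eq:thin} shows that no $U_i$ vanishes identically, and $\bU\in\mathcal C$.

If $\bU$ is invariant in some direction, then it restricts to a cone in $\R^{n-1}$ with $k$ phases, and Lemma~\ref{lem:eigen} finishes the proof. We assume that there is no such direction and derive a contradiction.

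\emph{Step 2: translating the cone.} Define
\[
q_i(y)=\int_{B_1(y)}|\nabla U_i|^2-\gamma\int_{\partial B_1(y)}U_i^2 .
\]
By \eqref{eq:outer} and homogeneity, $q_i(0)=0$. The functions $q_i$ are smooth near $0$. Indeed, in polar coordinates about the origin, $\partial B_1(y)$ is a radial graph that depends smoothly on $y$. By homogeneity, $q_i(y)$ is then a sum of integrals over $\Sp^{n-1}$ of the fixed functions $|\nabla U_i|^2$ and $U_i^2$ against weights that are smooth in $y$.

For $|y|\le1$, \eqref{eq:translate} gives
\begin{equation}\label{eq:negative}
\sum_iq_i(y)=W_\gamma(y,1)\le-2\cdot4^{-n-2\gamma}\int_{B_3\setminus B_2}|y\cdot\nabla\bU|^2\le-\alpha|y|^2 .
\end{equation}
Here $\alpha>0$, because $\bU$ is homogeneous and has no direction of invariance. In particular $\sum_i\nabla q_i(0)=0$, so the vectors $\nabla q_i(0)$ span a space of dimension at most $k-1<n$. Choose a unit vector $e$ orthogonal to all of them. Then
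\begin{equation}\label{eq:small}
q_i(te)=O(t^2)\qquad(1\le i\le k).
\end{equation}

\emph{Step 3: restoring the junction.} For small $t>0$, apply Proposition~\ref{prop:KKM} with
\[
\br=\one,\qquad\bg(x)=\bU(te+x),\qquad M=t^{-3}.
\]
Since $\gamma<2$, its hypotheses hold with constants $a$ and $b$ that do not depend on $t$. We obtain $c=c(t)\in T$ and a minimizer $\bu$. By Proposition~\ref{prop:blowup}(a) and Corollary~\ref{cor:persist}, a blow-up of $\bu$ at the origin belongs to $\mathcal C$ and has degree at most $N(1)$. Hence $N(1)\ge\gamma$, that is,
\[
\cJ_\one(\bu;B_1)\ge\gamma M^2\sum_ic_i^2\int_{\partial B_1}g_i^2 .
\]
Now apply Lemma~\ref{lem:calibration} with $\bv=Mc\bg$, and divide by $M^2$. The result is
\begin{equation}\label{eq:key}
0\le\int_{B_1}|\nabla d(\bu/M,c\bg)|^2\le\sum_ic_i^2\,q_i(te)+Ct^3 .
\end{equation}

\emph{Step 4: the amplitudes become equal.} Let $t\to0$ along a sequence for which $c(t)\to c^0\in T$. By \eqref{eq:key} and the Poincar\'e inequality, $\bu/M\to c^0\bU$ in $L^2(B_1)$. Proposition~\ref{prop:known}(b) shows that $c^0\bU$ is a $0$-minimizer in $B_1$, and so in $\R^n$ by homogeneity. Let $\beta=\max_ic_i^0$, and put
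\[
V_i=\bigl(\beta^2-(c_i^0)^2\bigr)^{1/2}U_i .
\]
With $\br=0$, each term in \eqref{eq:outer} and \eqref{eq:inner} is a sum of expressions that are quadratic in a single component. The identities hold for $\beta\bU$ and for $c^0\bU$, so by subtraction they hold for $\bV$. But $\bV$ vanishes on the non-empty open set $\{U_j>0\}$, where $j$ is an index with $c_j^0=\beta$. By \eqref{eq:UC}, $\bV\equiv0$. Hence $c_i^0=1/k$ for all $i$.

Finally, \eqref{eq:negative} and \eqref{eq:small} give
\[
\sum_ic_i^2\,q_i(te)=\frac1{k^2}\sum_iq_i(te)+o(t^2)\le-\frac{\alpha t^2}{k^2}+o(t^2),
\]
which contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Conditions (i) and (ii) are equivalent by Corollary~\ref{cor:equiv}. If (ii) holds, then $n\ge k-1$ by Lemma~\ref{lem:eigen}, and repeated use of Proposition~\ref{prop:reduction} gives (iii). If (iii) holds, then Corollary~\ref{cor:equiv} gives a cone in $\R^{k-1}$ with $k$ phases. Extended to be constant in the remaining variables, it is a cone in $\R^n$, and (ii) follows from Lemma~\ref{lem:eigen}.

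For $k=3$, three arcs of length $2\pi/3$ have eigenvalue $9/4<4$. For $k=4$, let $p_1,\dots,p_4\in\Sp^2$ be the vertices of a regular tetrahedron, so that $p_i\cdot p_j=-1/3$ for $i\ne j$. The spherical triangle of points closest to $p_i$ has inscribed cap $\{\xi\cdot p_i>3^{-1/2}\}$, which is congruent to $K_3$. By strict domain monotonicity the triangle has eigenvalue less than $6$. This observation appears in \cite[Section~7.5]{HHT10}.

For $k=6$, the fraction of $\Sp^4$ covered by $K_5$ is
\[
\frac34\int_{1/\sqrt5}^1(1-\tau^2)\rmd\tau=\frac12-\frac7{10\sqrt5}>\frac16 ,
\]
since $21<10\sqrt5$. By \eqref{eq:FK}, $\Sp^4$ does not contain six disjoint open sets with eigenvalues below $10$. So (iii), and with it (ii), fails for $k=6$ in every dimension. Since $\fL_k$ is non-decreasing in $k$, (ii) fails for all $k\ge6$ and all $n$, in particular for $n=k-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

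By Corollary~\ref{cor:QD}, Theorem~\ref{thm:main} follows from the next result.

\begin{theorem}\label{thm:local}
Let $\bu$ be a $\br$-minimizer in an open set $D\subset\R^n$, with $\br>0$. Then $\Sigma_k(\bu)$ is empty for $k>\min\{n+1,5\}$. For $3\le k\le n+1$ it has Hausdorff dimension at most $n+1-k$. The set $\Sigma_{n+1}(\bu)$ is locally finite in $D$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:criterion}. For the others we use Federer's dimension reduction; see \cite[Appendix~A]{Sim83}. Note that a continuous segregated state vanishes on its junction sets, so Proposition~\ref{prop:blowup} applies at every junction point.

Let $\bU$ be a cone of degree $\gamma$, and let $\bU'$ be a blow-up of $\bU$ at a point $y\ne0$. Then $\bU'$ inherits every translation invariance of $\bU$. It is also invariant in the direction $y$, as we see by letting $r\to0$ in
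\[
\bU\bigl(y+r(x+\tau y)\bigr)=(1+r\tau)^\gamma\,\bU\Bigl(y+\frac{rx}{1+r\tau}\Bigr).
\]

Suppose that $\cH^s(\Sigma_k(\bu))>0$ for some $s>n+1-k$. At $\cH^s$-almost every $y\in\Sigma_k(\bu)$ there are radii $r_\ell\to0$ with
\[
\cH^s_\infty\bigl(\Sigma_k(\bu)\cap\overline{B_{r_\ell}(y)}\bigr)\ge c\,r_\ell^s,\qquad c>0 .
\]
Take a blow-up $\bU$ along a subsequence. By Corollary~\ref{cor:persist}, all limit points of the rescaled junction sets lie in $\Sigma_k(\bU)$. Since $\cH^s_\infty$ is upper semicontinuous under Hausdorff convergence of compact sets, $\cH^s(\Sigma_k(\bU))>0$.

Let $L$ be the space of directions along which $\bU$ is invariant. If $\dim L<s$, then $\cH^s(L)=0$. We can then repeat the argument for the admissible state $\bU$ at a point outside $L$, and this increases $\dim L$. After finitely many steps we reach a cone with at least $k$ phases and with $\dim L\ge s>n+1-k$. This contradicts Lemma~\ref{lem:eigen}.

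Finally, suppose that points $y_\ell\in\Sigma_{n+1}(\bu)\setminus\{y\}$ converge to $y\in D$. Blow up at $y$ along $r_\ell=|y_\ell-y|$. By Corollary~\ref{cor:persist}, we obtain a cone $\bU$ for which $\Sigma_{n+1}(\bU)$ contains a point of $\partial B_1$. A blow-up of $\bU$ at that point has at least $n+1$ phases and is invariant along a line. This again contradicts Lemma~\ref{lem:eigen}.
\end{proof}

\section{Junctions in symmetric multiphase quadrature domains}\label{sec:symmetric}

We now prove Theorem~\ref{thm:sharp}. The construction extends the planar one in \cite[Section~6]{KSS26}.

Let $3\le k\le n+1$, and let $p_1,\dots,p_k$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{k-1}\subset\R^n$. Put $L=(\R^{k-1})^\perp$, $\mu_i=C\delta_{p_i}$ and
\[
D_i=\{x\in\R^n:x\cdot p_i>x\cdot p_j\text{ for all }j\ne i\}.
\]
Let $u_i$ be the potential given by partial balayage of $\mu_i$ in the convex cone $D_i$. This is the smallest non-negative function with $\Delta u_i\le1-\mu_i$ in $D_i$; see \cite{GS12} or \cite[Section~2]{KSS26}. It is lower semicontinuous, and $Q_i=\{u_i>0\}$ is a bounded open subset of $D_i$ containing $p_i$. Moreover,
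\begin{equation}\label{eq:balayage}
\Delta u_i=\chi_{Q_i}-\mu_i+\sigma_i\quad\text{in }\R^n,
\end{equation}
where $\sigma_i$ is a non-negative measure on $\partial D_i$.

Reflection in the hyperplane $P_{j\ell}=(p_j-p_\ell)^\perp$ exchanges $u_j$ and $u_\ell$, so $\sigma_j$ and $\sigma_\ell$ agree on $P_{j\ell}$. These hyperplanes cover $\partial D_j$, and therefore $\sigma_j\le\sum_{\ell\ne j}\sigma_\ell$. Together with \eqref{eq:balayage}, this is \eqref{eq:QD}. Thus $(Q_1,\dots,Q_k)$ is a strong $k$-phase quadrature domain for $\mu_1,\dots,\mu_k$. It is the only one, by \cite[Theorem~1.3]{KSS26}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $h$ be a positive homogeneous harmonic function in $D_1$ that vanishes on $\partial D_1$ and is invariant along $L$. Extend it by zero. For $k=3,4$, the eigenvalue bounds in the proof of Theorem~\ref{thm:criterion} show that its degree $\gamma$ is less than $2$. Define
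\[
\zeta(x)=\bigl(|x|^{2-n-2\gamma}-3^{2-n-2\gamma}\bigr)^+h(x).
\]
Away from the origin, $\zeta$ is continuous and non-negative, and it is harmonic where it is positive. So it is subharmonic in $\R^n\setminus\{0\}$. It is integrable because $\gamma<2$.

Let $y\in L$ with $|y|\le1$. Since $|p_1-y|\le\sqrt2$ and $h(p_1-y)=h(p_1)$, we have $\zeta(p_1-y)\ge c_1$ for a constant $c_1>0$. Suppose that $y\notin\overline{Q_1}$. Then the mollifications of $u_1$ are non-negative test functions in $\R^n\setminus\{y\}$. We pair them with $\Delta\zeta(\cdot-y)\ge0$ and pass to the limit. Since $\zeta(\cdot-y)$ vanishes on $\partial D_1$, \eqref{eq:balayage} gives
\[
0\le\int\zeta(x-y)\rmd(\Delta u_1)(x)\le\int_{\R^n}\zeta\rmd x-Cc_1 .
\]
This is false for $C>c_1^{-1}\int\zeta$. For such $C$ we conclude that $L\cap\overline{B_1}\subset\overline{Q_1}$. By symmetry the same inclusion holds for every $\overline{Q_i}$.
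\end{proof}

\begin{remark}\label{rem:five}
For $k=5$ the symmetric domain has no five-fold junction, whatever the value of $C$. Such a point would lie in $\bigcap_i\overline{D_i}=L$, and a blow-up there would have its first phase inside $D_1$. By Lemma~\ref{lem:eigen} and domain monotonicity, the function $h$ above would have degree less than $2$. But Ratzkin and Treibergs \cite{RT09} proved that the cell of the regular simplicial partition of $\Sp^3$ has first eigenvalue greater than $8$, which means that this degree exceeds $2$.

For general partitions, \eqref{eq:FK} narrowly fails to decide the question. The cap $K_4$ covers the fraction
\[
\frac13-\frac{\sqrt3}{4\pi}=0.1955\ldots
\]
of $\Sp^3$, which is slightly less than $1/5$. We conjecture that $\fL_5(\Sp^3)\ge8$. By Theorem~\ref{thm:criterion}, this one inequality would replace five by four in Theorem~\ref{thm:main}(a) in every dimension, and by Theorem~\ref{thm:sharp} the resulting bound would be optimal.
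\end{remark}

\end{document}
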